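\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SO}{SO}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
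\newcommand{\cU}{\mathcal{U}}
\newcommand{\fr}{\mathfrak{r}}

\title[Barbells in 4-manifolds with 1-handles]{Barbell diffeomorphisms and the mapping class groups of 4-manifolds with 1-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=(S^1\times D^3)\natural\hat M$. We show that the image of $\pi_0\mathrm{Diff}(S^1\times D^3,\partial)$ in $\pi_0\mathrm{Homeo}(M,\partial)$ has infinite rank whenever some cover of $\hat M$ embeds in a 4-manifold whose first Betti number, intersection form and triple intersection numbers vanish. This contains both theorems of Lin--Xie--Zhang. For simply connected $\hat M$ we determine exactly when the half-unknotted barbell diffeomorphisms survive. They generate a subgroup of infinite rank if the intersection form of $\hat M$ and the cup product on $H^1(\partial\hat M;\mathbb Q)$ vanish, and a subgroup of finite exponent otherwise.
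\end{abstract}

\maketitle

\section{Introduction}

For a compact smooth manifold $M$, write $\Diff(M,\partial)$ and $\Homeo(M,\partial)$ for the groups of diffeomorphisms and homeomorphisms that fix a neighborhood of $\partial M$ pointwise. Budney--Gabai \cite{BG2019} and Watanabe \cite{Wat} proved that the abelian group $\pi_0\Diff(S^1\times D^3,\partial)$ has infinite rank.

In this paper $\hat M$ is a compact connected smooth $4$--manifold with non-empty boundary, and
\[
M=(S^1\times D^3)\natural\hat M .
\]
A diffeomorphism of $S^1\times D^3$ extends by the identity to $M$, and one can ask whether it remains non-trivial. Lin, Xie and Zhang proved the following.

\begin{Theorem}[\cite{LXZ}]\label{thm_LXZ}
\leavevmode
\begin{enumerate}
\item Suppose that $\pi_2(\hat M)\otimes\bQ=0$, and that each element of $\pi_1(\hat M)$ can be represented disjointly from a nonzero multiple of any given element of $\pi_3(\hat M)$ or $\pi_4(\hat M)$, using distinct base points on the boundary component where the sum is taken. Then the image of $\pi_0\Diff(S^1\times D^3,\partial)$ in $\pi_0\Diff(M,\partial)$ has infinite rank.
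\item If $\hat M=I\times Y$ for a compact $3$--manifold $Y$ with $\partial Y\ne\emptyset$, then the image in $\pi_0\Homeo(M,\partial)$ has infinite rank.
\end{enumerate}
\end{Theorem}

We replace these hypotheses by one homological condition, and we show that this condition is forced when $\hat M$ is simply connected.

Let $V$ be a connected oriented $4$--manifold without boundary, not necessarily compact. Suppose that $H_1(V;\bQ)=0$ and that the intersection form on $H_2(V)$ is zero. Then a closed oriented surface $A\subset V$ has a linking class $\lk_A\in H^1(V\setminus A;\bQ)$. For three disjoint such surfaces, put
\[
\tau(A,B,C)=\langle \lk_A\cup\lk_B,C\rangle+\langle \lk_B\cup\lk_C,A\rangle+\langle \lk_C\cup\lk_A,B\rangle .
\]
This is a homological version of Matsumoto's triple intersection number \cite{Mat}.

\begin{Definition}
Such a manifold $V$ is \emph{admissible} if any three classes in $H_2(V;\bZ)$ are represented by disjoint surfaces $A,B,C$ with $\tau(A,B,C)=0$.
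\end{Definition}

\begin{Theorem}\label{thm_main}
Suppose that some connected covering space of $\hat M$ embeds in an admissible $4$--manifold. Then the image of $\pi_0\Diff(S^1\times D^3,\partial)$ in $\pi_0\Homeo(M,\partial)$ has infinite rank. More precisely, the barbell diffeomorphisms $\theta_{k,l}$ $(k>2l>0)$ of Section \ref{subsec_barbell} are linearly independent in $\pi_0\Homeo(M,\partial)$.
\end{Theorem}

\begin{remark}
As observed in \cite{LXZ}, these classes are central, because their supports can be moved into a collar of $\partial M$. So the centers of $\pi_0\Diff(M,\partial)$ and of $\pi_0\Homeo(M,\partial)$ both have infinite rank.
\end{remark}

\begin{Example}
If $\pi_2(\hat M)\otimes\bQ=0$, the interior of the universal cover is admissible. Hence the second hypothesis of Theorem \ref{thm_LXZ}(1) can be dropped, and its conclusion holds for homeomorphisms.
\end{Example}

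\begin{Example}
Let $\hat M=I\times Y$, where $Y$ is any compact connected $3$--manifold. In $\bR\times\inte\widetilde Y$ we can put three surfaces on different levels. A loop bounds within its own level, so $\tau=0$. This recovers Theorem \ref{thm_LXZ}(2).
\end{Example}

\begin{Example}
Theorem \ref{thm_main} applies to all rational homology balls, and to all codimension-$0$ submanifolds of rational homology $4$--spheres. It does so even when the universal cover has a nonzero intersection form.
\end{Example}

To state the converse, let $\cU\subset\pi_0\Diff(S^1\times D^3,\partial)$ be the subgroup generated by the \emph{half-unknotted} barbell diffeomorphisms, those for which a cuff bounds an embedded $3$--ball. It contains the $\theta_{k,l}$ and the classes $\delta_k$ of \cite{BG2019}. By Kosanovi\'c \cite{Kos}, it also contains Watanabe's theta classes. You and Zhang \cite{YZ} recently proved that half-unknotted barbell diffeomorphisms become trivial after a connected sum with $S^2\times S^2$. So some hypothesis on $\hat M$ is needed for $\cU$ to survive.

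\begin{Theorem}\label{thm_sharp}
Suppose that $\hat M$ is simply connected. The following are equivalent.
\begin{enumerate}
\item The intersection form of $\hat M$ is zero, and all cup products of two classes in $H^1(\partial\hat M;\bQ)$ are zero.
\item The image of $\cU$ in $\pi_0\Homeo(M,\partial)$ has infinite rank.
\item The image of $\cU$ in $\pi_0\Homeo(M,\partial)$ does not have finite exponent.
\end{enumerate}
\end{Theorem}

In the following cases the vanishing holds smoothly, with an explicit exponent.

\begin{Theorem}\label{thm_smooth}
Suppose that $\hat M$ is oriented. An integer $n$ annihilates the image of $\cU$ in $\pi_0\Diff(M,\partial)$ in each of the following cases.
\begin{enumerate}
\item $n$ is a sum of values of the equivariant intersection form $\lambda:\pi_2(\hat M)\times\pi_2(\hat M)\to\bZ[\pi_1\hat M]$.
\item $\hat M$ is simply connected with zero intersection form, and $n=\langle\alpha_1\cup\alpha_2,C\rangle$. Here $C\subset\partial\hat M$ is a closed connected oriented surface, and $\alpha_1,\alpha_2\in H^1(\partial\hat M;\bZ)$ have Poincar\'e duals that are homologous in $\hat M$ to disjoint embedded spheres.
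\end{enumerate}
\end{Theorem}

The case $n=1$ of (1) includes connected sums with $\pm\mathbb{CP}^2$, as well as the sums with $S^2\times S^2$ treated in \cite{YZ}.

\begin{Example}
Let $\hat M$ be the trace of a framed link in $S^3$. When the linking matrix is zero, the triple cup products of $\partial\hat M$ are Milnor's triple linking numbers \cite{Tur}. So $\cU$ has image of infinite rank in $\pi_0\Homeo(M,\partial)$ if and only if all framings, linking numbers and triple linking numbers vanish. This holds for the $0$--trace of every knot. For the $0$--framed Borromean rings, the boundary is $T^3$ and any two components form an unlink, so $\cU$ maps trivially to $\pi_0\Diff(M,\partial)$. Comparing with the $3$--component unlink shows that the homotopy type and the intersection form of $\hat M$ do not decide the question.
\end{Example}

\begin{Example}
Let $Z$ be a closed oriented $4$--manifold with finite fundamental group $G$, and let $M=(S^1\times D^3)\#Z$. In both categories, $\cU$ has image of infinite rank if and only if $b_2(Z)=0$. Indeed, if $b_2(Z)=0$ then $Z$ is admissible. In general the Lefschetz formula gives $H_2(\widetilde Z;\bQ)\oplus\bQ^2\cong\bQ[G]^{2+b_2(Z)}$. So $\pi_2(Z)\otimes\bQ$ has a nonzero free summand if $b_2(Z)>0$. Since $\lambda$ is rationally nonsingular, it then takes a nonzero integer value.
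\end{Example}

\begin{remark}
The vanishing results concern $\cU$; we do not prove them for all of $\pi_0\Diff(S^1\times D^3,\partial)$. For general fundamental groups we do not obtain a necessary and sufficient condition. We also do not know whether Theorem \ref{thm_sharp} holds with $\Diff$ in place of $\Homeo$.
\end{remark}

Budney and Gabai detect a diffeomorphism by applying it to a $2$--parameter family of arcs that sweeps out a $3$--ball. In \cite{BG2023} they obtain topological invariants by comparing an arc only with its non-trivial translates in the infinite cyclic cover. We use both ideas. The extensions of their method in \cite{LXZ}, and in Niu's work on $1$--handlebodies \cite{Niu}, compute homotopy groups of configuration spaces. We instead construct explicit $2$--cocycles on a space of loops, by integrals in the style of Bott--Taubes \cite{BT} and Chen \cite{Chen}. This requires a $3$--form that measures linking and satisfies the Arnold relation, and admissibility provides one (Section \ref{sec_forms}). Theorem \ref{thm_main} is proved in Sections \ref{sec_scan} and \ref{sec_main}, without using earlier computations of the $W_3$ invariant.

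For the converse, we follow \cite{Kos} in expressing barbell diffeomorphisms through loops of embedded arcs (Section \ref{sec_arcs}). Intersecting spheres give a relation among these loops, by a formula of Kosanovi\'c--Teichner \cite{KT}. A nonzero cup product gives a relation of a different kind. In Section \ref{sec_sc} we use it to write a power of each generator of $\cU$ as a commutator, one of whose entries is trivial in $M$.

Manifolds and embeddings are smooth unless stated otherwise.

\section{Differential forms on configuration spaces}\label{sec_forms}

Fix an admissible manifold $V$. Homology has real coefficients in this section.

\subsection{The manifold $X$}
Let $X$ be the connected sum of $\bR^4$ with one copy of $V$ at each point $(m,0,0,2)$, $m\in\bZ$. Let $V_m\subset X$ be the $m^{th}$ copy of $V$ minus an open ball. We identify $X\setminus\bigcup V_m$ with the complement of these points in $\bR^4$. Translation by $(1,0,0,0)$ extends to a diffeomorphism $t$ of $X$. The quotient $X/t$ is $(S^1\times\bR^3)\#V$, and it contains $S^1\times D^3$, where $S^1=\bR/\bZ$.

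Let $h:X\to\bR^2$ collapse each $V_m$ to its point and then take the first two coordinates. Thus $h(tx)=h(x)+(1,0)$. A \emph{horizontal plane} is a plane $\bR^2\times\{z\}\subset X$ with $z\neq(0,2)$. Any two horizontal planes are homotopic as sections of $h$.

Let $C_n(X)\subset X^n$ be the ordered configuration space. For $0<\epsilon<1$, put
\[
F_n(\epsilon)=\{(x_1,\dots,x_n)\in X^n : |h(x_i)-h(x_j)|>\epsilon\text{ for some }i,j\}.
\]
We use the same symbol for its intersection with an open subset of $X^n$.

\begin{Lemma}\label{lem_homology}
The group $H_*(X^n,F_n(\epsilon))$ is the direct sum of the following.
\begin{enumerate}
\item One copy of $\bR$ in degree $2n-2$.
\item For each $m\in\bZ$ and each non-empty $J\subset\{1,\dots,n\}$, a copy of $\widetilde H_*(V_m)^{\otimes J}$, with degrees raised by $2(n-|J|)$. It is spanned by products that have cycles of $V_m$ in the positions in $J$ and horizontal planes in the other positions.
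\end{enumerate}
\end{Lemma}

\begin{proof}
Let $O\subset(\bR^2)^n$ be open. For $J\subset\{1,\dots,n\}$ and $\mathbf m\in\bZ^J$, let $O_{\mathbf m}\subset(\bR^2)^{n-|J|}$ be the slice of $O$ in which the $j^{th}$ point is $(m_j,0)$ for all $j\in J$. Choose a horizontal plane, and cycles representing a basis of each $\widetilde H_*(V_m)$. Cross products give a chain map, natural in $O$, that induces
\[
\bigoplus_{J,\mathbf m}\Big(\bigotimes_{j\in J}\widetilde H_*(V_{m_j})\Big)\otimes H_*(O_{\mathbf m})\longrightarrow H_*\big((h^n)^{-1}O\big).
\]
The preimage of an open rectangle under $h$ is homotopy equivalent to the wedge of the $V_m$ that it contains. So this map is an isomorphism when $O$ is a product of open rectangles. By Mayer--Vietoris sequences and direct limits, it is an isomorphism for all $O$, and hence for pairs of open sets.

Apply this to $((\bR^2)^n,O)$, where $O$ is the set of tuples of diameter greater than $\epsilon$. If $J=\emptyset$, the complement of $O_{\mathbf m}$ is the product of $\bR^2$ with a compact convex body. If $J\ne\emptyset$, the complement is a compact convex body when $\mathbf m$ is constant, and is empty otherwise. The result follows.
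\end{proof}

\subsection{The forms $\omega$ and $\eta$}
Let $w\in H_3(C_2(X))$ be the class of a small sphere linking the diagonal. For a form $\omega$ on $C_2(X)$, write $\omega_{ij}$ for its pullback by $(x_1,\dots,x_n)\mapsto(x_i,x_j)$.

\begin{Proposition}\label{prop_forms}
There are a closed $3$--form $\omega$ on $C_2(X)$ and a $5$--form $\eta$ on $C_3(X)$ with the following properties.
\begin{enumerate}
\item $\int_w\omega=1$, and $\omega$ is invariant under $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(tx,ty)$.
\item $d\eta=\cA$, where $\cA=\omega_{12}\omega_{23}+\omega_{23}\omega_{31}+\omega_{31}\omega_{12}$.
\item $\omega$ vanishes on $F_2(1/4)$, and $\eta$ vanishes on $F_3(3/4)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $O,O'$ be open sets in a manifold $Z$ with $\overline{O'}\subset O$. A cutoff function shows two things. A class coming from $H^*(Z,O)$ is represented by a form vanishing on $O'$. A closed form that vanishes on $O$ and is zero in $H^*(Z,O)$ has a primitive vanishing on $O'$. We abbreviate $F_n(\epsilon)$ to $F$.

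\emph{Step 1: the form $\omega$.} Consider the Gysin sequence of the diagonal,
\[
H_4(X^2,F)\to H_0(X)\to H_3(C_2(X),F)\to H_3(X^2,F).
\]
Since $\widetilde H_*(V_m)$ vanishes below degree $2$, Lemma \ref{lem_homology} shows that the last group is zero. It also shows that the first group is spanned by products of a surface in $V_m$ with another such surface or with a horizontal plane. These have zero intersection number with the diagonal. So $H_3(C_2(X),F)=\bR w\ne0$.

The dual class is fixed by $t$. By the Wang sequence, it comes from the quotient of the pair by the diagonal action of $t$. Taking $\epsilon<1/4$, we obtain a $t$--invariant closed form that vanishes on $F_2(1/4)$ and has integral $1$ over $w$. The exchange of the two points preserves $w$, because the antipodal map of $S^3$ has degree $1$. Averaging over the exchange gives $\omega$.

\emph{Step 2: generators in degree $6$.} The closed form $\cA$ vanishes on $F_3(1/2)$. It suffices to show that it evaluates to zero on $H_6(C_3(X),F)$ for $\epsilon=1/2$.

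The small diagonal of $X^3$ has codimension $8$, so removing it does not change $H_6(X^3,F)$. In its complement, the three large diagonals are disjoint copies of $C_2(X)$ of codimension $4$. This gives an exact sequence
\[
H_3(C_2(X),F)^{\oplus3}\to H_6(C_3(X),F)\to H_6(X^3,F).
\]
By Lemma \ref{lem_homology}, the last group is spanned by products $S_1\times S_2\times S_3$. Here each $S_i$ is a horizontal plane or a closed surface in one fixed $V_m$, and at least one is closed. We choose the $S_i$ disjoint, with $\tau(S_1,S_2,S_3)=0$ if all three are closed. These products lie in $C_3(X)$. Together with the images of the three copies of $w$, they span $H_6(C_3(X),F)$.

\emph{Step 3: evaluation.} Up to a cyclic permutation, the image of $w$ is a copy of $S^3\times S^3$ on which $x_1$ circles $x_2$ and $x_3$ circles both. On it $\omega_{23}$ and $\omega_{31}$ have the same class $e$, so $[\cA]=[\omega_{12}]e+e^2+e[\omega_{12}]=0$.

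For the products, let $\mu_i(y)=\int_{x\in S_i}\omega(x,y)$. This is a closed $1$--form on $X\setminus S_i$, and it vanishes where $h(y)$ has distance greater than $1/4$ from $h(S_i)$. By Fubini's theorem,
\begin{equation}\label{eq_fubini}
\int_{S_1\times S_2\times S_3}\cA=\int_{S_2}\mu_1\mu_3+\int_{S_3}\mu_2\mu_1+\int_{S_1}\mu_3\mu_2 .
\end{equation}
If $S_i$ is closed, Stokes' theorem shows that $\mu_i$ represents $\lk_{S_i}$, up to a universal sign. So \eqref{eq_fubini} equals $-\tau(S_1,S_2,S_3)=0$ when all three surfaces are closed.

Otherwise each term vanishes separately. In an integral over a plane, one of the two closed forms has compact support on the plane, and the other is exact there. In an integral over a closed surface, one of the forms comes from a plane. That form is defined on all of $V_m$, so it is exact on $V_m$.
\end{proof}

\section{The scanning map $\cS$}\label{sec_scan}

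\subsection{The loop space}
Let $x_0=(\frac12,2,0,0)\in X$. Let $\cL\subset\Omega X$ be the set of loops $\gamma:I\to X$ based at $x_0$ such that
\[
\gamma(r)\neq t^k\gamma(r')\quad\text{and}\quad |h(\gamma(r))-h(t^kx_0)|>3/4
\]
for all $k\neq0$ and $r,r'\in I$. The loops need not be embedded. Since $\cL$ is open in $\Omega X$, its homology can be computed with piecewise smooth chains of loops.

Let $\Delta=\{\frac12\}\times D^3$. Let $\Delta^+$ and $\partial\Delta^+$ be the unions of $\Delta$ and $\partial\Delta$ with the segment from $(\frac12,1,0,0)$ to $x_0$. Choose a relative cycle $\iota$ generating
\[
H_2(\Omega\Delta^+,\Omega\partial\Delta^+;\bZ)\cong H_1(\Omega S^2;\bZ)\cong\bZ .
\]

Let $X'\subset X/t$ be the region where the second coordinate of $h$ is at most $1$. Suppose $g:\Delta\to X'$ is a continuous injection that is standard on $\partial\Delta$. Extend it by the identity over the segment, and lift it to $\tilde g:\Delta^+\to X$ fixing $x_0$. Then $\tilde g$ carries $\Omega\Delta^+$ into $\cL$. Define
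\[
\cS(g)=[\tilde g_*\iota-\iota]\in H_2(\cL;\bZ).
\]
This class does not depend on the representative $\iota$, and it is invariant under homotopies of $g$ through such injections. For $f\in\Diff(S^1\times D^3,\partial)$ we write $\cS(f)=\cS(f|_\Delta)$.

\subsection{The classes $W_{k,l}$}
Let $\Sigma_n=\{0\le r_1\le\dots\le r_n\le1\}$, and let $\ev:\cL\times\Sigma_n\to X^n$ be the evaluation map. For $p\neq0$, write $\omega^p_{ij}=\omega(x_i,t^px_j)$. For $p,q>0$, let $\eta^{p,q}$ be the pullback of $\eta$ by $(x_1,x_2,x_3)\mapsto(x_1,t^px_2,t^{p+q}x_3)$. Proposition \ref{prop_forms} gives
\begin{equation}\label{eq_deta}
d\eta^{p,q}=\omega^p_{12}\omega^q_{23}-\omega^{p+q}_{13}\omega^q_{23}+\omega^{p+q}_{13}\omega^p_{12}.
\end{equation}

Fix $k>2l>0$, and put $m=k-l$. Define
\begin{align*}
c_4&=\omega^m_{12}\omega^l_{34}-\omega^l_{12}\omega^m_{34}+\omega^k_{14}(\omega^l_{23}-\omega^m_{23}),\\
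c_3&=\eta^{m,l}-\eta^{l,m}.
\end{align*}
Both forms are defined near the image of $\ev$. For a $2$--chain $Z$ in $\cL$, put
\[
W_{k,l}(Z)=\int_{Z\times\Sigma_4}\ev^*c_4+\int_{Z\times\Sigma_3}\ev^*c_3 .
\]

\begin{Lemma}
$W_{k,l}$ is a cocycle.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop_forms}(3) and the definition of $\cL$, the form $\ev^*\omega^p_{ij}$ vanishes where $r_i=r_j$, and where $r_i$ or $r_j$ is $0$ or $1$. For the same reason $\ev^*c_3$ vanishes on every face of $\Sigma_3$.

Hence $c_4$ vanishes on the faces $r_1=0$ and $r_4=1$ of $\Sigma_4$. The faces $r_1=r_2$, $r_2=r_3$, $r_3=r_4$ occur in $\partial\Sigma_4$ with signs $+,-,+$. On them $c_4$ restricts to
\[
\omega^k_{13}(\omega^l_{12}-\omega^m_{12}),\qquad
\omega^m_{12}\omega^l_{23}-\omega^l_{12}\omega^m_{23},\qquad
\omega^k_{13}(\omega^l_{23}-\omega^m_{23}).
\]
By \eqref{eq_deta}, the signed sum of these forms is $-dc_3$. Since $c_4$ is closed, every $3$--chain $T$ satisfies
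\[
\int_{\partial T\times\Sigma_4}\ev^*c_4=\int_{T\times\partial\Sigma_4}\ev^*c_4=-\int_{T\times\Sigma_3}\ev^*dc_3=-\int_{\partial T\times\Sigma_3}\ev^*c_3 .\qedhere
\]
\end{proof}

The next lemma is the analogue of a standard property of iterated integrals \cite{Chen}. Let $K\subset X$ be a connected open set containing $x_0$, with $\Omega K\subset\cL$. We use the Pontryagin product on $H_*(\Omega K)$. For $z\in\pi_2(K)$, let $\bar z\in H_1(\Omega K)$ be the class of the adjoint of $z$. For $z\in\pi_1(K)$, let $\bar z=z-1\in H_0(\Omega K)$.

\begin{Lemma}\label{lem_chen}
Suppose that two of $z_1,\dots,z_4$ lie in $\pi_2(K)$ and the other two lie in $\pi_1(K)$. For all $g_0,\dots,g_4\in\pi_1(K)$,
\[
W_{k,l}(g_0\,\bar z_1\,g_1\,\bar z_2\,g_2\,\bar z_3\,g_3\,\bar z_4\,g_4)=\pm\int_{z_1\times z_2\times z_3\times z_4}c_4 ,
\]
where the sign depends only on the positions of the two spheres.
\end{Lemma}

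\begin{proof}
The nine factors occupy nine subintervals of $I$. Subdivide $\Sigma_3$ and $\Sigma_4$ according to the subinterval containing each $r_j$. Consider a piece on which no $r_j$ lies in the subinterval of $\bar z_i$. There the integrand does not depend on the factor $\bar z_i$. This factor is a $1$--cycle or a difference of two points, so the piece contributes zero.

The only remaining piece is the part of $\Sigma_4$ where $r_i$ lies in the subinterval of $\bar z_i$ for every $i$. On it, $\ev$ parametrizes $z_1\times z_2\times z_3\times z_4$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

\subsection{Barbell diffeomorphisms}\label{subsec_barbell}
We recall the construction from \cite[Section 5]{BG2019}. Let $u$ be a boundary-parallel arc in $S^2\times D^2$. The complement of a tubular neighborhood of $u$ is
\[
\cB\cong(S^2\times D^2)\natural(S^2\times D^2).
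\]
It is a thickening of two spheres $A,B$, the \emph{cuffs}, joined by an arc, the \emph{bar}. Here $A$ is a meridian of $u$, and $B$ is the core of the original $S^2\times D^2$. Move $u$ through a loop of arcs that sweeps once over $B$, and extend to an ambient isotopy. The final map restricts to the \emph{barbell map} $\beta\in\Diff(\cB,\partial)$. Up to isotopy and inversion, $\beta$ is symmetric in the two cuffs. With suitable orientations, every relative $2$--cycle $D$ satisfies
\begin{equation}\label{eq_var}
\beta(D)-D=(D\cdot A)B-(D\cdot B)A\in H_2(\cB).
\end{equation}
An embedding of $\cB$ in a $4$--manifold gives a \emph{barbell diffeomorphism}, by extending $\beta$ by the identity.

\begin{Lemma}\label{lem_midball}
Let $D\subset\cB$ be a $3$--ball that is a cross-section of the thickened bar. The map $D\cup_\partial D\to\cB$ given by $\beta^{\pm1}$ and the inclusion represents the Whitehead product $\pm[A,B]$, for a suitable fixed orientation of $D$.
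\end{Lemma}

\begin{proof}
Let $H\cong S^2\times D^2$ be the side of $D$ containing $A$. The map $\beta^{\pm1}|_H$ agrees with the inclusion on $\partial H\setminus\inte D$. Two copies of $H$ glued along this set form a punctured $S^2\times S^2$ with boundary $D\cup_\partial D$. The boundary represents the Whitehead product of the two factor spheres. By \eqref{eq_var}, the glued map sends these spheres to $A$ and $\pm B$.
\end{proof}

We now define $\theta_{k,l}$ for $k>2l>0$. Let $E\subset\inte D^3$ be a small round ball. In $\bR\times D^3$, put
\[
A=\{0\}\times\partial E,\qquad B=\{k+l-\tfrac14\}\times\partial E .
\]
The bar is the graph of a generic path $\sigma:[0,k+l-\frac14]\to\inte D^3$ with endpoints on $\partial E$. We require that $\sigma(k-\frac14)$ and $\sigma(k)$ lie in $\inte E$, and that $\sigma(r)\notin E$ for all other interior $r$ congruent to $0$ or $-\frac14$ modulo $1$. Thus the bar passes once through $t^{-l}B$, then once through $t^kA$, and through no other translate of a cuff. The barbell projects injectively to $S^1\times D^3$. Let $\theta_{k,l}$ be the barbell diffeomorphism of a thin neighborhood of its image.

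\subsection{The computation}
\begin{Proposition}\label{prop_compute}
If $f$ represents $\sum n_{k,l}\theta_{k,l}\in\pi_0\Diff(S^1\times D^3,\partial)$, then
\[
W_{k,l}(\cS(f))=\pm k\,n_{k,l}.
\]
\end{Proposition}

\begin{proof}
By rescaling and translating in the $D^3$ direction, we may assume that $f$ is a product of copies of the $\theta_{p,q}^{\pm1}$ with disjoint supports. The supports meet $\Delta$ in disjoint cross-sections $D_j$ of the bars. Join each $\partial D_j$ to $x_0$ by a whisker in $\Delta^+$ that avoids the other cross-sections.

In $\pi_2(\Delta^+\setminus\bigcup\inte D_j)$ we have $[\partial\Delta]=\sum[\partial D_j]$. So we may take $\iota$ to be the sum of the corresponding chains for the whiskered balls $D_j$ and a chain of loops on which $f$ is the identity. Thus $\cS(f)$ is a sum of one term for each $D_j$. By Lemma \ref{lem_midball} and Samelson's formula \cite{Sam}, this term is
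\[
\pm\{\bar a',\bar b'\},\qquad\text{where }\{\xi,\zeta\}=\xi\zeta+\zeta\xi .
\]
Here $a'$ and $b'$ are the cuffs of the lifted barbell through $D_j$, based along the whisker and the bar. The bars are monotone in the $\bR$ direction. So the sign is the same for all cross-sections of all copies of $\theta_{p,q}$, and is opposite for $\theta_{p,q}^{-1}$.

Fix a cross-section $D_j$ of a copy of $\theta_{p,q}$, and let $A,B$ now denote the cuffs of the lift through $D_j$. Near the point where the bar passes through $t^pA$, add a generic detour that misses the ball bounded by $t^pA$. The bar and the detour form a circle $x$. It links $t^pA$ once and links no other translate of $A$ or $B$. A second detour gives a circle $y$ that links only $t^{-q}B$. Let $K$ be a thin open neighborhood of the union of the cuffs, the bar, the detours and the whisker. It is disjoint from its translates, and $\Omega K\subset\cL$. Let $a,b\in\pi_2(K)$ and $x,y\in\pi_1(K)$ be the cuffs and the circles, based along the route that takes both detours.

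There are four versions of the bar, according to which detours are taken. Each gives a class $\{\bar a',\bar b'\}\in H_2(\Omega K)$. If the detour around $t^pA$ is taken, then that version of the barbell remains disjoint from its translates after we add the ball bounded by $A$. Its class is then zero in $H_2(\cL)$. The same holds for the other detour. We may therefore replace the original class by the alternating sum of all four.

For $z\in\pi_1(K)$ put
\[
\nabla_z\xi=z\xi z^{-1}-\xi=(\bar z\xi-\xi\bar z)z^{-1}.
\]
The bar has $p$ cross-sections before the two linking points and $q$ after them. With suitable orientations of $x$ and $y$, the alternating sum is
\[
\{\bar a,\nabla_y\nabla_x\bar b\}\ \text{ for the first }p,\qquad
\{\nabla_{x^{-1}}\nabla_{y^{-1}}\bar a,\bar b\}\ \text{ for the last }q .
\]
By Lemma \ref{lem_chen}, we may omit the factors from $\pi_1(K)$ when evaluating $W_{k,l}$. We also drop the bars over the letters. The two expressions become
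\begin{align}
&\{a,\ yxb-ybx-xby+bxy\},\label{eq_first}\\
&\{xya-xay-yax+ayx,\ b\}.\label{eq_second}
\end{align}

The integral of $\omega^d_{ij}$ over $z_i\times z_j$ is zero unless one of these is a sphere and the other a circle. In that case it is $\pm\lk(z_i,t^dz_j)$. All exponents $d$ in $c_4$ are positive, and $i<j$. So the only nonzero integrals occur for
\[
(z_i,z_j,d)=(x,a,p)\quad\text{and}\quad(z_i,z_j,d)=(b,y,q).
\]
A word can thus contribute only if $x$ precedes $a$ and $b$ precedes $y$. These words are $xbya$ and $bxya$ in \eqref{eq_first}, and $bxya$ and $bxay$ in \eqref{eq_second}.

The word $bxya$ would need a term $\omega_{13}\omega_{24}$, and $c_4$ has none. The word $bxay$ would need a term $\omega^q_{14}\omega^p_{23}$, and $c_4$ has none because $q<p$. The word $xbya$ gives, up to sign, the coefficient of $\omega^p_{14}\omega^q_{23}$ in $c_4$. Since $q<p/2$ and $k-l>k/2$, this coefficient is $1$ if $(p,q)=(k,l)$, and is $0$ otherwise. Each copy of $\theta_{k,l}$ therefore contributes $k$ equal terms $\pm1$, and the other barbells contribute nothing.
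\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\hat M'$ be a connected cover of $\hat M$ that embeds in an admissible manifold $V$. Pull it back by the retraction $M\to\hat M$ to get a cover $M'\to M$. Then $M'$ is obtained from $\hat M'$ by attaching one copy of $S^1\times D^3$ at each lift of the summing ball. Choose one copy. Each of the others embeds in a $4$--ball attached at the same place, so $M'$ embeds in $(S^1\times D^3)\natural\hat M'$.

Shrink $\hat M'\subset V$ along a collar. Form $X/t=(S^1\times\bR^3)\#V$ using a ball of $V$ in the vacated collar, next to the chosen summing ball. For a suitable orientation of $V$, a tube through the neck then gives an embedding $M'\to X'$ that is standard on the chosen copy of $S^1\times D^3$.

Suppose that $f$ represents $\sum n_{k,l}\theta_{k,l}$ and is joined to the identity by a path $f_r$ in $\Homeo(M,\partial)$. The maps $f_r|_\Delta$ lift to injections $\Delta\to M'\subset X'$ that are standard on $\partial\Delta$. They form a homotopy from $f|_\Delta$ to the inclusion, so $\cS(f)=0$. By Proposition \ref{prop_compute}, all $n_{k,l}$ are zero.
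\end{proof}

\section{Loops of embedded arcs}\label{sec_arcs}

From now on $\hat M$ is oriented.

\subsection{The Dax sequence}
Let $N$ be a compact oriented $4$--manifold, and let $u\subset N$ be a properly embedded arc. Let $\Emb(I,N)$ be the space of properly embedded arcs that agree with $u$ near the endpoints, based at $u$. For $1\ne g\in\pi_1(N)$, define a loop $\fr(g)$ as follows. Push a finger out of $u$ along $g$, swing its tip around a meridian sphere of another part of $u$, and pull it back.

We use the following form of Dax's theorem \cite{Dax}; see \cite{Gab} and \cite[Section 3]{KT}. Part (3) is \cite[Proposition 3.14]{KT}. We set $\fr(1)=0$.

\begin{Theorem}\label{thm_dax}
\leavevmode
\begin{enumerate}
\item There is an exact sequence of groups
\[
\bZ[\pi_1(N)\setminus1]\xrightarrow{\ \fr\ }\pi_1\Emb(I,N)\to\pi_2(N)\to0 .
\]
\item If a loop bounds a generic disk $\{\gamma_z\}$ of immersed arcs, then its class is $\fr$ of the signed sum of the double point loops. Up to an overall convention, the signs are the intersection signs of $(z,r,r')\mapsto(\gamma_z(r),\gamma_z(r'))$, $r<r'$, with the diagonal.
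\item $\fr(\lambda(a,b)+\lambda(b,a))=0$ for all $a,b\in\pi_2(N)$.
\end{enumerate}
\end{Theorem}

Let $\nu u\cong D^3\times I$ be a tubular neighborhood of $u$. Call a loop of arcs \emph{even} if $w_2$ vanishes on its class in $\pi_2(N)$. An even loop lifts to a loop of embeddings of $\nu u$. The lift is unique up to homotopy, since $\pi_2\SO(3)=0$. Isotopy extension then gives a homomorphism $P$ from the group of even loops to $\pi_0\Diff(N\setminus\nu u,\partial)$. By construction, $P(\ell)$ becomes trivial when $\nu u$ is glued back.

\subsection{Generators for $\cU$}
Let $S\subset\inte(S^1\times D^3)$ be a $2$--sphere bounding an embedded $3$--ball $Q$. Choose a tubular neighborhood $S\times D^2$ that meets $Q$ in the product of $S$ with a radius. Let $I\subset\partial D^2$ be an arc missing that radius. Put
\[
T_S=\big((S^1\times D^3)\setminus(S\times\inte D^2)\big)\cup_{S\times I}(D^3\times I),\qquad u=\{0\}\times I .
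\]
This is the result of surgery on $S$ with a ball removed, so it is a punctured $(S^1\times D^3)\#(S^1\times S^3)$. In particular $\pi_2(T_S)=0$. Since $T_S\setminus\nu u\subset S^1\times D^3$, we obtain a homomorphism
\[
P_S:\pi_1\Emb(I,T_S)\to\pi_0\Diff(S^1\times D^3,\partial).
\]
It is a version of the parameterised surgery map of \cite{Kos}.

\begin{Lemma}\label{lem_generators}
Every element of $\cU$ is an integer combination of classes $P_S\,\fr(v+v^{-1})$, where $S$ is unknotted and $v\in\pi_1(T_S)$.
\end{Lemma}

\begin{proof}
Suppose that $\cB=(S^2\times D^2)\setminus\nu u$ is embedded in $S^1\times D^3$ with the cuff $A$ unknotted. Take $S\times D^2$ to be an outer collar on the part $S^2\times I$ of $\partial\cB$ that is adjacent to $\nu u$. Then $S$ is parallel to $A$, and the embedding of $\cB$ extends over $\nu u$ to an embedding of $S^2\times D^2$ in $T_S$. So the barbell diffeomorphism lies in the image of $P_S$.

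By Theorem \ref{thm_dax}(1), the loops $\fr(g)$ generate $\pi_1\Emb(I,T_S)$. A meridian sphere of $u$ is a parallel copy of $S$, so it bounds a $3$--ball $Q'$ disjoint from $u$. Make the finger of $\fr(g)$ transverse to $Q'$, and contract the swing across $Q'$. This gives a disk of immersed arcs.

Each point $p$ where the finger crosses $Q'$ gives two double points, one for each strand of the finger, and there are no others. Their loops are $v_p$ and $v_p^{-1}$, where $v_p$ follows the finger to its tip, runs in $Q'$ to $p$, and returns along the finger. The two strands cross $Q'$ in opposite directions. One of them precedes the tip and the other follows it. Each of these differences reverses the sign, so the two signs agree, as in Gabai's computation for self-referential disks \cite{Gab}. By Theorem \ref{thm_dax}(2), $\fr(g)=\sum_p\pm\fr(v_p+v_p^{-1})$.
\end{proof}

\subsection{A vanishing criterion}\label{subsec_criterion}
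Let $D^4$ be a slightly larger tubular neighborhood of $u$ than $\nu u$. For the rest of the paper, put
\[
N_0=D^4\natural\hat M,\qquad N=N_0\natural(S^1\times D^3),
\]
with both sums taken on the lateral boundary of $D^4$. Thus $N_0\cong\hat M$, and $u$ is boundary-parallel. Let $s\in\pi_1(N)$ be the class of the $S^1$ factor.

\begin{Proposition}\label{prop_criterion}
Let $\ell$ be an even loop of arcs in $N_0$. Let $\phi\in\Homeo(N,\partial)$ be the identity near $\nu u$ and a diffeomorphism near the arcs of $\ell$. Suppose that
\[
[\phi\circ\ell]\,[\ell]^{-1}=\fr\big(n(s+s^{-1})\big)\in\pi_1\Emb(I,N).
\]
Then $n$ annihilates the image of $\cU$ in $\pi_0\Homeo(M,\partial)$. If $\phi$ is a diffeomorphism, the same holds in $\pi_0\Diff(M,\partial)$.
\end{Proposition}

\begin{proof}
Lift $\ell$ to a loop of embeddings of $\nu u$ in the region where $\phi$ is a diffeomorphism. Let $H_r$ and $H'_r$ be smooth ambient isotopies extending this lift and its composite with $\phi$. The isotopy $(H'_r)^{-1}\phi H_r\phi^{-1}$ fixes $\nu u$. So $P(\phi\circ\ell)=\phi P(\ell)\phi^{-1}$, and
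\begin{equation}\label{eq_commutator}
\big(P\,\fr(s+s^{-1})\big)^n=\phi\,P(\ell)\,\phi^{-1}P(\ell)^{-1}\in\pi_0\Homeo(N\setminus\nu u,\partial).
\end{equation}
This holds smoothly if $\phi$ is a diffeomorphism.

Fix $S$, $Q$ and $v$ as in Lemma \ref{lem_generators}. We embed $N$ in $T_S\natural\hat M$ as follows. Send $D^4$ to a tubular neighborhood of $u$ that misses $Q$. Join it to a slightly shrunken copy of $\hat M$ by a thin tube that also misses $Q$. Send the summand $S^1\times D^3$ to a thin neighborhood of a generic loop representing $v$. Restriction gives an embedding $e:N\setminus\nu u\to M$. It carries $P\,\fr(s+s^{-1})$ to the image of $P_S\,\fr(v+v^{-1})$.

The restriction of $e$ to $N_0\setminus\nu u$ extends to an embedding of $N_0$ in $M$. Indeed, the attaching region of the $3$--handle $\nu u$ is $S\times I$. Its core sphere bounds the $3$--ball that crosses $S\times D^2$ and continues along $Q$, and the interior of this ball misses $e(N_0\setminus\nu u)$. Since $P(\ell)$ is supported in $N_0\setminus\nu u$ and is smoothly trivial in $N_0$, its image under $e$ is trivial in $\pi_0\Diff(M,\partial)$.

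So $e$ carries the right-hand side of \eqref{eq_commutator} to the identity. The result follows from Lemma \ref{lem_generators}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}(1)]
Write $n=\sum\lambda(a_i,b_i)$. In $N$ we have
\[
\sum_i\big(\lambda(sa_i,b_i)+\lambda(b_i,sa_i)\big)=n(s+s^{-1}).
\]
So $\fr(n(s+s^{-1}))=0$ by Theorem \ref{thm_dax}(3). Apply Proposition \ref{prop_criterion} with $\ell$ constant and $\phi=\id$.
\end{proof}

\section{The case $\pi_1(\hat M)=1$}\label{sec_sc}

Assume until Section \ref{subsec_end} that $\hat M$ is simply connected with zero intersection form. Homology has integer coefficients. We keep the notation of Section \ref{subsec_criterion} and identify $N_0$ with $\hat M$. The universal cover $\widetilde N$ is a boundary connected sum of disjoint translates $s^jN_0$, and its intersection form is zero.

Fix $\alpha_1,\alpha_2\in H^1(\partial\hat M)$. Let $a_1,a_2\in H_2(N_0)$ be the images of their Poincar\'e duals, with signs chosen so that $D\cdot a_i=\alpha_i(\partial D)$ for relative $2$--cycles $D$. Fix a closed connected oriented surface $C\subset\partial N_0\cap\partial N$.

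\subsection{A homeomorphism of $N$}
The classes $a_1,a_2$ need not be represented by embedded spheres. We construct a homeomorphism that acts on homology like a power of a barbell map with cuffs $a_1$ and $sa_2$.

\begin{Lemma}\label{lem_phi}
There are an integer $m\ne0$ and $\phi\in\Homeo(N,\partial)$ with a lift $\tilde\phi$ fixing $\partial\widetilde N$, such that $\var(D)=\tilde\phi(D)-D\in H_2(\widetilde N)$ is given by
\begin{equation}\label{eq_phi}
\var(D)=m\sum_{j\in\bZ}\Big((D\cdot s^ja_1)\,s^{j+1}a_2-(D\cdot s^{j+1}a_2)\,s^ja_1\Big)
\end{equation}
for all $D\in H_2(\widetilde N,\partial\widetilde N)$. If $a_1,a_2$ are represented by disjoint embedded spheres in $N_0$, we can take $m=1$ and $\phi\in\Diff(N,\partial)$.
\end{Lemma}

\begin{proof}
In the embedded case, use these spheres as cuffs, with a bar running once over the $1$--handle, and apply \eqref{eq_var}.

In general, let $N^+$ be the connected sum of $N$ with two copies of $S^2\times S^2$, taken inside $N_0$. Let $e_i,e_i'$ be the factor spheres of the $i^{th}$ copy. Represent $a_i$ by an immersed sphere whose double points have signed count zero, and tube it to $e_i$. Remove the double points of the $i^{th}$ sphere by tubing into parallel copies of $e_i'$. Remove the intersections between the two spheres by tubing the second into parallel copies of $e_1'$. All the signed counts are zero, so the homology classes do not change. We obtain disjoint embedded spheres of square zero in the classes $a_1+e_1$ and $a_2+e_2$.

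Let $\Phi\in\Diff(N^+,\partial)$ be the barbell diffeomorphism with these cuffs and a bar running once over the $1$--handle. By \eqref{eq_var}, it fixes $e_1,e_2\in\pi_2(N^+)$. Let $q:N^+\to N$ collapse the two new summands. Restrict $q\Phi$ to the complement in $N$ of the two summing balls. The $i^{th}$ boundary sphere is sent to the Whitehead product $[q\Phi e_i,q\Phi e_i']$, which vanishes because $q\Phi e_i=0$. So the restriction extends to a map $g:N\to N$.

The map $g$ is the identity on $\pi_1$, has a lift fixing $\partial\widetilde N$, and satisfies \eqref{eq_phi} with $m=1$. In particular it acts trivially on $H_2(\widetilde N)$. It also acts trivially on $H_3(\widetilde N)$, which is generated by closed boundary components. So $g$ is a homotopy equivalence relative to the boundary, and $g^m$ satisfies \eqref{eq_phi} for every $m>0$.

Since $\pi_1(N)=\bZ$, the topological surgery sequence and the $s$--cobordism theorem apply \cite[Theorems 7.1A and 11.3A]{FQ}. The Whitehead group is zero. The group $L_5(\bZ[\bZ])\cong\bZ$ is generated by the product of the $E_8$ surgery problem with a circle. This is realized by a normal map over $S^1\times D^4\subset N\times I$, so $L_5$ acts trivially on the structure set of $N$ relative to $\partial N$. The normal invariants are $H^2(N,\partial N;\bZ/2)\oplus\bZ$, and the signature detects the summand $\bZ$. Hence the structure set is finite. Two powers of $g$ then define the same element of it, so some $g^m$ with $m>0$ is homotopic relative to the boundary to a homeomorphism $\phi$.
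\end{proof}

\begin{Lemma}\label{lem_smoothing}
After an isotopy, $\phi$ is the identity near $\nu u$ and is a diffeomorphism near the arcs of an even loop $\ell$ in $N_0$ whose class in $\pi_2(N_0)=H_2(N_0)$ is $[C]$.
\end{Lemma}

\begin{proof}
Make $\phi$ the identity on a collar of $\partial N$ containing $\nu u$. Represent $[C]$ by a generically immersed sphere in $N_0$, joined to $u$ by an arc. A neighborhood of this complex is built from handles of index at most $2$.

Quinn's handle straightening theorem \cite[2.2.2]{Qui}, \cite[8.1]{FQ} says the following; see also \cite[Theorem 2.1]{CK}. A homeomorphism of smooth $4$--manifolds that is a diffeomorphism near the attaching region of a handle can be isotoped, within the handle, to be a diffeomorphism near the core if the index is $0$ or $1$. If the index is $2$, the same holds after the core is changed by finger moves within the handle.

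Thus we may assume that $\phi$ is a diffeomorphism on a connected open subset of $N_0$ that contains $\nu u$ and a sphere in the class $[C]$. By general position, this sphere is swept out by a loop $\ell$ of embedded arcs in that open set. The loop is even because $C\cdot C=0$.
\end{proof}

If $\phi$ is already a diffeomorphism, only the first and last steps are needed, and $\phi$ remains a diffeomorphism.

\subsection{The action on loops of arcs}
\begin{Proposition}\label{prop_action}
For $\phi$ and $\ell$ as above,
\[
[\phi\circ\ell]\,[\ell]^{-1}=\fr\big(\pm m\,\langle\alpha_1\cup\alpha_2,C\rangle\,(s+s^{-1})\big).
\]
\end{Proposition}

\begin{proof}
By \eqref{eq_phi}, $\phi$ acts trivially on $\pi_2(N)$. So the left-hand side equals $\fr(\sum_{k\neq0}d_ks^k)$ for some integers $d_k$. We read off $d_k$ from the homology of a two-point configuration space; compare Cha's homological treatment of the Dax invariant \cite{Cha}. All signs written $\pm$ below are independent of $k$.

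\emph{Step 1: a homological formula for $d_k$.} Let $p_0,p_1\in\partial\widetilde N$ be the endpoints of $u\subset N_0$. For $k\neq0$, put
\begin{align*}
U&=\{(x,y)\in\widetilde N^2: y\neq s^kx\},\\
\Lambda&=\{(x,y)\in U: x=y,\text{ or }x=p_0,\text{ or }y=p_1\}.
\end{align*}
The three pieces of $\Lambda$ are homotopy equivalent to $\widetilde N$, and they meet pairwise in single points. Let $w\in H_3(U)$ be a small sphere linking the submanifold $\{y=s^kx\}$. The intersection form of $\widetilde N$ is zero, so the Gysin sequence gives
\[
H_3(U)=\bZ w\oplus\big(H_3(\widetilde N)\times p_1\big)\oplus\big(p_0\times H_3(\widetilde N)\big),
\]
with $w$ of infinite order.

The group $H_3(\widetilde N)$ is generated by cycles $Y$ in the interiors of the $s^jN_0$. In $s^jN_0\times s^jN_0\subset U$, the diagonal of $Y$ is homologous to $Y\times s^jp_1+s^jp_0\times Y$. The points $s^jp_i$ can be moved to $p_i$ along $\partial\widetilde N$. So the image of $H_3(\Lambda)$ in $H_3(U)$ is the sum of the last two summands, and
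\begin{equation}\label{eq_kernel}
\ker\big(\partial:H_3(U,\Lambda)\to H_2(\Lambda)\big)=\bZ w\cong\bZ .
\end{equation}

A loop $\{\gamma_z\}$ of embedded arcs lifts to $\widetilde N$. The map $(z,r,r')\mapsto(\tilde\gamma_z(r),\tilde\gamma_z(r'))$ on $S^1\times\Sigma_2$ is a relative cycle in $(U,\Lambda)$. This defines a homomorphism
\[
\rho:\pi_1\Emb(I,N)\to H_3(U,\Lambda).
\]
A disk of immersed arcs bounding the loop gives a relative null-homology in $\widetilde N^2$. It meets $\{y=s^kx\}$ exactly at the double points with loop $s^k$. The loop $\fr(s^j)$ bounds a disk with one double point, whose loop is $s^j$. Therefore
\begin{equation}\label{eq_dk}
\tilde\phi_*\rho(\ell)-\rho(\ell)=\pm d_k\,w ,
\end{equation}
where $\tilde\phi$ acts diagonally on $(U,\Lambda)$.

\emph{Step 2: a convenient cycle.} Since $\tilde\phi_*w=w$, \eqref{eq_kernel} shows that $\tilde\phi_*\zeta-\zeta$ depends only on $\partial\zeta$ for $\zeta\in H_3(U,\Lambda)$. We have
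\[
\partial\rho(\ell)=\pm\big(\mathrm{diag}(C)-C\times p_1-p_0\times C\big).
\]
Let $x_i,y_i$ be curves forming a symplectic basis of $H_1(C)$, and let $c\in C$. There is a $3$--chain $G$ in $C\times C$ with
\[
\partial G=\mathrm{diag}(C)-C\times c-c\times C\pm\sum_i(x_i\times y_i-y_i\times x_i).
\]
In $N_0$, choose $2$--chains $D(x_i),D(y_i)$ bounded by these curves, and paths $\delta_0,\delta_1$ from $c$ to $p_0,p_1$. With suitable signs,
\[
\zeta=G\pm\sum_i\big(D(x_i)\times y_i-D(y_i)\times x_i\big)\pm C\times\delta_1\pm\delta_0\times C
\]
is a chain in $N_0\times N_0\subset U$ with $\partial\zeta=\pm\partial\rho(\ell)$. We may use it in place of $\rho(\ell)$ in \eqref{eq_dk}.

\emph{Step 3: the action on $\zeta$.} The map $\tilde\phi$ fixes $C$, and hence $G$. The $1$--cycles $\tilde\phi\delta_i-\delta_i$ bound in the interior of $\widetilde N$, away from all translates of $C$. So the last two terms of $\zeta$ contribute nothing, and
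\[
\tilde\phi_*\zeta-\zeta=\pm\sum_i\big(\var D(x_i)\times y_i-\var D(y_i)\times x_i\big).
\]
Let $x,y$ be any two of the curves. For an interior $2$--cycle $Z$, the cycle $Z\times y$ bounds $Z\times D(y)$ in $\widetilde N^2$. So it equals $\pm(s^kZ\cdot D(y))\,w$ in $H_3(U)$. By \eqref{eq_phi},
\[
\var D(x)=m\big(\alpha_1(x)\,sa_2-\alpha_2(x)\,s^{-1}a_1\big),
\]
and hence
\[
s^k\var D(x)\cdot D(y)=
\begin{cases}
m\,\alpha_1(x)\alpha_2(y)&\text{if }k=-1,\\
-m\,\alpha_2(x)\alpha_1(y)&\text{if }k=1,\\
0&\text{otherwise.}
\end{cases}
\]
For both $k=1$ and $k=-1$, the sum over $i$ is
\[
m\sum_i\big(\alpha_1(x_i)\alpha_2(y_i)-\alpha_1(y_i)\alpha_2(x_i)\big)=m\,\langle\alpha_1\cup\alpha_2,C\rangle .
\]
Thus $d_1=d_{-1}=\pm m\langle\alpha_1\cup\alpha_2,C\rangle$, and all other $d_k$ are zero.
\end{proof}

\subsection{Proofs of Theorems \ref{thm_sharp} and \ref{thm_smooth}(2)}\label{subsec_end}

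\begin{proof}[Proof of Theorem \ref{thm_smooth}(2)]
Lemma \ref{lem_phi} gives a diffeomorphism $\phi$ with $m=1$. Apply Propositions \ref{prop_action} and \ref{prop_criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Assume (1). We show that $\inte\hat M$ is admissible. Since $\hat M$ is simply connected with zero intersection form, $H_2(\partial\hat M)\to H_2(\hat M)$ is onto. Represent three given classes by surfaces $A,B,C\subset\partial\hat M$. Push them to three different levels of a collar, with $A$ deepest and $C$ closest to the boundary.

A loop on one level bounds a disk that misses all shallower levels. So $\lk_B$ vanishes on $A$, and $\lk_C$ vanishes on $B$. Hence $\tau(A,B,C)=\langle\lk_A\cup\lk_B,C\rangle$. On the level of $C$, the classes $\lk_A$ and $\lk_B$ are defined on all of $\partial\hat M$. Their cup product is zero by (1), so $\tau(A,B,C)=0$. Theorem \ref{thm_main} now gives (2), because $\theta_{k,l}\in\cU$.

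Clearly (2) implies (3).

Finally, suppose that (1) fails. If the intersection form is nonzero, then (3) fails by Theorem \ref{thm_smooth}(1). Otherwise there are $\alpha_1,\alpha_2\in H^1(\partial\hat M;\bZ)$ and a closed connected oriented surface $C\subset\partial\hat M$ with $\langle\alpha_1\cup\alpha_2,C\rangle\neq0$. Take $\phi$ and $\ell$ from Lemmas \ref{lem_phi} and \ref{lem_smoothing}. By Propositions \ref{prop_action} and \ref{prop_criterion}, the nonzero integer $m\langle\alpha_1\cup\alpha_2,C\rangle$ annihilates the image of $\cU$ in $\pi_0\Homeo(M,\partial)$. So (3) fails in this case too.
\end{proof}

\begin{thebibliography}{LXZ25}

\bibitem[BT94]{BT} R. Bott and C. Taubes, \emph{On the self-linking of knots}, J. Math. Phys. \textbf{35} (1994), 5247--5287.

\bibitem[BG19]{BG2019} R. Budney and D. Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[BG23]{BG2023} R. Budney and D. Gabai, \emph{On the automorphism groups of hyperbolic manifolds}, arXiv:2303.05010.

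\bibitem[Cha26]{Cha} J. C. Cha, \emph{A homological approach to Dax invariants}, arXiv:2610.30837.

\bibitem[CK23]{CK} J. C. Cha and B. Kim, \emph{Light bulb smoothing for topological surfaces in 4-manifolds}, arXiv:2303.12857.

\bibitem[Che77]{Chen} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem[Dax72]{Dax} J.-P. Dax, \emph{\'Etude homotopique des espaces de plongements}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 303--377.

\bibitem[FQ90]{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Mathematical Series 39, Princeton University Press, 1990.

\bibitem[Gab21]{Gab} D. Gabai, \emph{Self-referential discs and the light bulb lemma}, Comment. Math. Helv. \textbf{96} (2021), 483--513.

\bibitem[Kos24]{Kos} D. Kosanovi\'c, \emph{Diffeomorphisms of 4-manifolds from graspers}, arXiv:2405.05822.

\bibitem[KT24]{KT} D. Kosanovi\'c and P. Teichner, \emph{A new approach to light bulb tricks: disks in 4-manifolds}, Duke Math. J. \textbf{173} (2024); arXiv:2209.12015.

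\bibitem[LXZ25]{LXZ} J. Lin, Y. Xie and B. Zhang, \emph{On the mapping class groups of 4-manifolds with 1-handles}, arXiv:2501.11821.

\bibitem[Mat78]{Mat} Y. Matsumoto, \emph{Secondary intersectional properties of 4-manifolds and Whitney's trick}, Proc. Sympos. Pure Math. \textbf{32}, Part 2 (1978), 99--107.

\bibitem[Niu25]{Niu} W. Niu, \emph{On the mapping class group of 4-dimensional 1-handlebodies via Budney--Gabai invariants}, arXiv:2512.15099.

\bibitem[Qui82]{Qui} F. Quinn, \emph{Ends of maps. III: Dimensions 4 and 5}, J. Differential Geom. \textbf{17} (1982), 503--521.

\bibitem[Sam53]{Sam} H. Samelson, \emph{A connection between the Whitehead and the Pontryagin product}, Amer. J. Math. \textbf{75} (1953), 744--752.

\bibitem[Tur84]{Tur} V. G. Turaev, \emph{Cohomology rings, linking forms and invariants of spin structures of three-dimensional manifolds}, Math. USSR-Sb. \textbf{48} (1984), 65--79.

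\bibitem[Wat20]{Wat} T. Watanabe, \emph{Theta-graph and diffeomorphisms of some 4-manifolds}, arXiv:2005.09545.

\bibitem[YZ26]{YZ} Q. You and Z. Zhang, \emph{The Dax invariant is partially stable under external stabilizations}, arXiv:2612.42202.

\end{thebibliography}

\end{document}
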